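\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=3cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gk}{\mathfrak G}
\newcommand{\Lk}{\mathfrak L}
\newcommand{\Lt}{\widetilde{\mathfrak L}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{{\downarrow}}

\title{Rational cross-sections, torsion-free groups\\ and orders of finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

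\begin{document}
\maketitle

\begin{abstract}
We construct a finitely presented torsion-free group with solvable word problem and without rational cross-section. On the other hand, we prove that $G\times F_2\times F_2$ has a rational cross-section whenever $G$ has solvable word problem. We also disprove Bodart's two conjectures on wreath products, and prove a corrected form of the orderability they predict: if $C_2\wr Q$ has a rational cross-section, then $Q$ has a finite subnormal series with finite or left-orderable factors.
\end{abstract}

A rational cross-section, or regular normal form, picks one word for each element of a group in such a way that a finite automaton recognizes the chosen words. Its basic theory is due to Gilman \cite{Gil87}. Groups with a finite complete rewriting system have one, as do all autostackable groups \cite{BHH14}; Gray and Linton recently proved that the latter include the fundamental groups of all compact $3$-manifolds \cite{GL26}.

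The classical obstructions are being an infinite torsion group and, for recursively presented groups, having unsolvable word problem. Bodart \cite{Bod24} found several further groups without rational cross-section, among them
\begin{itemize}[leftmargin=7mm]
\item Grigorchuk's finitely presented HNN extension $\Lk$ of the first Grigorchuk group, the first finitely presented example with solvable word problem;
\item the wreath products $L\wr Q$, where $L$ is non-trivial and has no free submonoid of rank $2$, and $Q$ has either unbounded torsion subgroups or infinitely many ends.
\end{itemize}
The group $\Lk$ is torsion-by-cyclic, and the torsion-free wreath products on this list are not finitely presented. Our first result has both properties at once. We know of no earlier example of this kind.

\begin{intro}[\S\ref{sec:fp}]\label{A}
There is a finitely presented, torsion-free group with solvable word problem which has no rational cross-section. It can be chosen left-orderable and amenable.
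\end{intro}

In particular, this group is not autostackable. Our second result shows that, for recursively presented groups, every obstruction other than the word problem disappears after taking a direct product with two free groups.

\begin{intro}[\S\ref{sec:prod}]\label{B}
A finitely generated, recursively presented group $G$ has solvable word problem if and only if $G\times F_2\times F_2$ has a rational cross-section.
\end{intro}

One free factor would not suffice. It follows that rational cross-sections do not pass to direct factors, and even that $L\times L$ can have one while $L$ does not. This answers a question left open in \cite[\S5.2]{Bod24}.

We then consider wreath products. A group has property (R+LO) if the positive cone of some left-invariant total order has a rational cross-section. Bodart proved that $L\wr Q$ has a rational cross-section if $L$ has one and $Q$ is virtually (R+LO). He conjectured the converse for all non-trivial $L$ (Conjecture~A), and singled out the case $L=C_2$ (Conjecture~B). We weaken the condition on $Q$, and show that the weaker condition is necessary once the rationality of the orders is disregarded.

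\begin{intro}[\S\ref{sec:pos}]\label{C}
Suppose that $L$ has a rational cross-section, and that $Q$ has a finite subnormal series whose factors are finite or {\upshape(R+LO)}. Then $L\wr Q$ has a rational cross-section.
\end{intro}

\begin{intro}[\S\ref{sec:neg}]\label{D}
Let $L$ be a non-trivial group with no free submonoid of rank $2$. If $L\wr Q$ has a rational cross-section, then $Q$ has a finite subnormal series whose factors are finite or left-orderable.
\end{intro}

Theorems \ref{B} and \ref{C} show that neither of the two conditions in Conjecture~A is necessary, and that Conjecture~B is false (Corollary \ref{cor:conj}). Theorem \ref{D} contains Bodart's result on torsion subgroups and covers new cases, such as $\ZZ\wr Q$ with $Q$ torsion-free of finite index in $\mathrm{SL}_3(\ZZ)$. Its proof goes through an equivariant form of Dilworth's theorem, a tool suggested in \cite[\S5.2]{Bod24}.

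Two problems are left open. We do not obtain an example of type $\mathrm F_\infty$ in Theorem~\ref{A}. We also do not close the gap between Theorems \ref{C} and \ref{D}. Some rationality condition is needed there, since $C_2\wr F_2$ has no rational cross-section \cite[\S5.3]{Bod24}.

\section{Background information}

\subsection{Cross-sections and loops}

An \textbf{alphabet} for a group $G$ is a finite set with a map to $G$, not necessarily injective. The value of a word $w$ is written $\bar w$. A \textbf{rational cross-section} for $R\subseteq G$ is a regular language that evaluates bijectively onto $R$. Substituting words for letters, one may always use a given finite monoid generating set as the alphabet. The class of groups with a rational cross-section is closed under extensions and finite-index overgroups \cite{Gil87}.

Automata are finite, deterministic and trimmed, the last meaning that every state lies on an accepted path. We write $G\not\ge M_2$ if $G$ has no free submonoid of rank $2$. This property passes to direct sums \cite[Proposition 5.2]{Bod24}.

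\begin{lemma}[{\cite[Lemma 5.1]{Bod24}}]\label{lem:loops}
Let $\pi\colon G\to Q$ be an epimorphism with $\ker\pi\not\ge M_2$, and consider an automaton recognizing a rational cross-section for $G$. For a state $v$, let $P_v\subseteq Q$ be the monoid of all $\pi(\bar w)$, where $w$ labels a loop at $v$. Then
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=8mm]
\item $P_v\cap P_v^{-1}$ is a finite subgroup;
\item the labels $w$ of loops at $v$ with $\bar w\in\ker\pi$ are all powers of one word.
\end{enumerate}
\end{lemma}

Part (b) comes from the proof given there. Distinct labels of loops at $v$ have distinct values, and two non-commuting words generate a free monoid. So the words in (b) commute pairwise.

\subsection{Orders}

Orders are partial unless stated otherwise. The \textbf{width} of an order is the supremum of the sizes of its antichains. By Dilworth's theorem \cite{Dil50}, an ordered set of finite width $w$, finite or not, can be partitioned into $w$ chains.

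A group is \textbf{left-orderable} if it has a left-invariant total order. This property passes to subgroups, extensions and increasing unions. It holds for every group acting faithfully by automorphisms of a totally ordered set.

\subsection{Grigorchuk's groups}

The first Grigorchuk group $\Gk=\la a,b,c,d\ra$ acts on the binary rooted tree. The generator $a$ swaps the two main subtrees, and $b=(a,c)$, $c=(a,d)$, $d=(e,b)$. It is an infinite torsion group with solvable word problem, its abelianization is $C_2^3$, and $\la a,d\ra$ is finite; see \cite[Chapter VIII]{dlH00}. The group $\Lk$ is the ascending HNN extension of $\Gk$ given by
\[ t^{-1}at=aca,\qquad t^{-1}bt=d,\qquad t^{-1}ct=b,\qquad t^{-1}dt=c. \]
It is amenable \cite{Gri98}. We use Bodart's theorem in the form in which he proves it.

\begin{thm}[{\cite[\S7.2]{Bod24}}]\label{thm:bod}
For every finite set $S\subset\bigcup_n t^n\Gk t^{-n}$ and every $m$, we have $\Lk\ne\big((St)^*(St^{-1})^*\big)^m$.
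\end{thm}

\section{A finitely presented torsion-free example}\label{sec:fp}

We first show that extensions of $\Lk$ by abelian groups have no rational cross-section. We then build such an extension that is torsion-free and finitely presented.

\subsection{No rational cross-section for extensions of $\Lk$}

The next statement extends \cite[Proposition 6.1]{Bod24} to kernels that are not torsion.

\begin{prop}\label{prop:ext}
Let $\rho\colon G\to\Lk$ be an epimorphism with $\ker\rho\not\ge M_2$. Then $G$ has no rational cross-section.
\end{prop}

\begin{proof}
Let $\pi\colon\Lk\to\ZZ$ be the exponent sum of $t$, and call $\pi(g)$ the height of $g$. The group $\ker\pi$ is torsion. Any two elements of $\ker(\pi\rho)$ thus have positive powers in $\ker\rho$, so $\ker(\pi\rho)\not\ge M_2$.

Call a subset of $\Lk$ \emph{narrow} if it lies in $\big((St)^*(St^{-1})^*\big)^m$ for some finite $S\subset\ker\pi$ and some $m$. Finite sets are narrow, and so are finite unions and products of narrow sets. If $Y$ is finite and all its elements have positive height, then $Y^*$ is narrow: take $S=\{e\}\cup\{yt^{-\pi(y)}\mid y\in Y\}$. The same holds for negative heights.

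Suppose that some automaton recognizes a rational cross-section for $G$, and evaluate its paths in $\Lk$. We show that the values of the paths inside a strongly connected component $C$ form a narrow set. An accepted path enters each component at most once, so $\Lk$ itself will be narrow, contradicting Theorem \ref{thm:bod}.

Fix $v\in C$. By Lemma \ref{lem:loops}(a), applied to $\pi\rho$, loops at $v$ cannot have heights of both signs. Say these heights are non-negative. Then the heights of the paths from $v$ to a given $q\in C$ are bounded below; let $h(q)$ be their minimum. Replace the value $g$ of each edge $p\to q$ of $C$ by $t^{h(p)}gt^{-h(q)}$, which has non-negative height. This changes the values of paths only by left and right factors from a finite set.

Call an edge flat if its new value has height $0$. By Lemma \ref{lem:loops}(b), the loops of flat edges at a given state are labeled by powers of one word. As $\ker\pi$ is torsion, they take finitely many values. Cutting repeatedly at the last visit to the current state, we write any path of flat edges as a product of at most $|C|$ such loops and at most $|C|$ edges. So the set $Z\subset\ker\pi$ of new values of these paths is finite. If $Y$ is the set of new values of the other edges, every path in $C$ has its new value in $(ZY)^*Z$. This set is narrow.
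\end{proof}

\subsection{A left-orderable cover of $\Gk$}

The idea of lifting the recursion of $\Gk$ to generators of infinite order is Grigorchuk's \cite{Gri85}. We choose the lift so that the endomorphism defining $\Lk$ survives. Let
\[ \Gamma=\la a\ra * A,\qquad A=\la b,c,d\mid [b,c]=bcd=e\ra\simeq\ZZ^2, \]
and let $R$ be the kernel of the natural map $\Gamma\to\Gk$. Define $\psi\colon\Gamma\to\Gamma\wr C_2$ by sending $a$ to the generator of $C_2$, and
\[ \psi(b)=(a,c),\qquad \psi(c)=(a^{-1},d),\qquad \psi(d)=(e,b). \]
If $g$ has even exponent sum in $a$, we write $\psi(g)=(g_0,g_1)$ and call $g_0,g_1$ the \textbf{sections} of $g$. Let $|g|$ be the number of syllables of $g$ in the free product. Only syllables from $A$ contribute to the sections, each by at most one syllable, so
\begin{equation}\label{eq:contract}
|g_i|\le\lceil |g|/2\rceil.
\end{equation}

For a group $H$, let $H^2$ be the subgroup generated by squares, and put $V(H)=[H^2,H^2]$. Then $f(V(H))=V(f(H))$ for every homomorphism $f$, and $H/V(H)$ is virtually abelian when $H$ is finitely generated. Put $V=V(\Gamma)$ and
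\[ K_0=\Gamma,\qquad K_{n+1}=V\cap\psi^{-1}(K_n\times K_n),\qquad K=\bigcap_n K_n,\qquad U=\Gamma/K. \]
The $K_n$ form a decreasing sequence of normal subgroups, with $K_1=V$. We have $K=V\cap\psi^{-1}(K\times K)$, and $K$ contains every subset of $V$ that is closed under taking sections.

Define endomorphisms $\sigma$ and $\theta$ of $\Gamma$ by
\[ \sigma\colon (a,b,c,d)\mapsto(ac^{-1}a^{-1},\,d,\,b,\,c),\qquad \theta\colon(a,b,c,d)\mapsto(d^{-1},\,e,\,a,\,a^{-1}). \]
Checking on generators gives
\begin{equation}\label{eq:sigma}
\psi(\sigma(g))=(\theta(g),g)\qquad\text{for all }g\in\Gamma.
\end{equation}
The image of $\theta$ is $D=\la a,d\ra$.

\begin{lemma}\label{lem:U}
The following hold.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=8mm]
\item $K\le R$, and $M=R/K$ is abelian.
\item $U$ is left-orderable.
\item Every non-trivial $g\in K$ has strictly shorter sections, and $U$ has solvable word problem.
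\item $\theta(V)=V(D)\le K$, and $\sigma$ induces an injective endomorphism of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\psi$ lifts the recursion of $\Gk$, so $K_n$ fixes the $n$th level of the tree. Hence $K\le R$. Both $\Gamma/\Gamma^2$ and the abelianization of $\Gk$ are $C_2^3$, so $R\le\Gamma^2$. Sections of elements of $R$ lie in $R$. The set $\{[g,h]\mid g,h\in R\}$ is therefore contained in $V$ and closed under sections, so it lies in $K$.

(b) By Kurosh's theorem, $\Gamma^2$ is a free product of free abelian groups. So $\Gamma^2/V$ and its subgroup $[\Gamma,\Gamma]/V$ are free abelian. Since $\Gamma/[\Gamma,\Gamma]\simeq\ZZ^3$, the group $K_0/K_1=\Gamma/V$ is left-orderable. For $n\ge1$, the map $\psi$ embeds $K_n/K_{n+1}$ in the direct square of $K_{n-1}/K_n$. So all these factors are left-orderable. Declare $g\in K_n\setminus K_{n+1}$ positive if its image in $K_n/K_{n+1}$ is positive. This orders $U$.

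(c) The groups $\la a\ra$ and $A$ embed in the abelianization of $\Gamma$, so a non-trivial $g\in K$ has $|g|\ge2$. Its sections are shorter by \eqref{eq:contract}. To decide whether an element $g$ with $|g|\ge 2$ lies in $K$, test whether $g\in V$, and if so proceed recursively with $g_0$ and $g_1$.

(d) We have $\psi(D)\le\la b\ra\wr C_2$, and squares commute in that group. So $V(D)\le V\cap\ker\psi\le K$. If $g\in K$, then $\sigma(g)\in V$, and its sections $\theta(g)$ and $g$ lie in $K$. Thus $\sigma(g)\in K$. Conversely, if $\sigma(g)\in K$, then its section $g$ lies in $K$.
\end{proof}

\subsection{A finite presentation}

We adapt the method behind Lysenok's presentation of $\Gk$ \cite{Lys85}; see also \cite{Bar03}. In that setting the image of the recursion has finite index in the wreath product. This fails here, and we use the following result instead.

\begin{thm}[Asymmetric 1-2-3 theorem, \cite{BHMS13}]\label{thm:123}
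Let $f_i\colon P_i\to Q$, for $i=1,2$, be epimorphisms from finitely presented groups onto a group of type $\mathrm F_3$. If one of the two kernels is finitely generated, then $\{(p_1,p_2)\mid f_1(p_1)=f_2(p_2)\}$ is finitely presented.
\end{thm}

\begin{lemma}\label{lem:B}
The normal closure $B$ of $b$ in $U$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\bar D$ be the image of $D$ in $U$. As $U=\la\bar D,b\ra$, the group $B$ is generated by the $\bar D$-conjugates of $b$. The subgroup $D_0=\bar D\cap M$ has finite index in $\bar D$, because $\la a,d\ra$ is finite in $\Gk$. So $D_0$ is finitely generated. Since $M$ is abelian and normal, $f(y)=yby^{-1}b^{-1}$ defines a homomorphism $D_0\to M\cap B$. The $D_0$-conjugates of $b$ lie in the finitely generated group $\la f(D_0),b\ra\le B$. Finitely many conjugates of this group generate $B$.
\end{proof}

\begin{prop}\label{prop:Lpres}
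There is a finite set $Y\subset K$ such that $K$ is the normal closure of $\bigcup_{j\ge0}\sigma^j(Y)$ in $\Gamma$.
\end{prop}

\begin{proof}
We first choose a normal subgroup $N$ of $\Gamma$, with $V(D)\le N\le K$, such that $P=\Gamma/N$ is finitely presented and the normal closure $\bar B$ of $b$ in $P$ is finitely generated. Finitely many elements normally generate $V(D)$ in $D$, since $D/V(D)$ is finitely presented. By Lemma \ref{lem:B}, finitely many conjugates $b_1=b,b_2,\ldots,b_k$ of $b$ generate $B$. For each generator $s$ of $\Gamma$, some relation from $K$ expresses $s^{\pm1}b_is^{\mp1}$ as a word in the $b_j$. Let $N$ be the normal closure of these two finite sets of relations.

Put $N_1=V\cap\psi^{-1}(N\times N)\le K$. We claim that $\Gamma/N_1$ is finitely presented. Let $H$ be the image of $\Gamma$ in $P\wr C_2$, and let $H_0=H\cap(P\times P)$. By \eqref{eq:sigma} and conjugation by $a$, the group $H_0$ projects onto both factors. The intersection $H_0\cap(\{e\}\times P)$ is thus a normal subgroup $P'$ of $P$. It contains $b$, because $\psi(d)=(e,b)$, and hence it contains $\bar B$.

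Now $P/\bar B$ is a quotient of $D/V(D)$, so it is finitely generated and virtually abelian. It follows that $P'$ is finitely generated and that $P/P'$ is of type $\mathrm F_3$. By Goursat's lemma, $H_0$ is the fiber product of two epimorphisms $P\to P/P'$, one of which has kernel $P'$. Theorem \ref{thm:123} shows that $H_0$, and hence $H$, is finitely presented. The kernel of $\Gamma/N_1\to H$ embeds in the virtually abelian group $\Gamma/V$, so it is finitely presented too. This proves the claim.

Let $Y$ be a finite set normally generating $N_1$, and let $K'$ be the normal closure of $\bigcup_j\sigma^j(Y)$. Then $\sigma(K')\le K'\le K$. We prove that each $g\in K$ lies in $K'$ by induction on $|g|$. If $g\ne e$, then $g_0,g_1\in K'$ by Lemma \ref{lem:U}(c). The element $g'=\sigma(g_1)\cdot a\sigma(g_0)a^{-1}$ lies in $K'$, and \eqref{eq:sigma} gives
\[ \psi(g')=\big(\theta(g_1)g_0,\;g_1\theta(g_0)\big). \]
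Since $\theta(g_i)\in V(D)\le N$, we get $g^{-1}g'\in N_1\le K'$. Hence $g\in K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Lt$ be the ascending HNN extension of $U$ along $\sigma$. By Proposition \ref{prop:Lpres}, it has the finite presentation
\[ \Lt=\big\la \Gamma,t\;\big|\; Y,\ \ t^{-1}st=\sigma(s)\text{ for }s=a,b,c,d\big\ra. \]
Any word can be effectively rewritten as $t^put^{-q}$ with $u\in U$ and $p,q\ge0$. This element is trivial exactly when $p=q$ and $u=e$, so the word problem is solvable. The group $\Lt$ is an extension of $\bigcup_nt^nUt^{-n}$ by $\ZZ$. It is therefore left-orderable, and in particular torsion-free.

Finally, $\sigma$ lifts the endomorphism defining $\Lk$, so $\Lt$ maps onto $\Lk$. The kernel is the increasing union $\bigcup_nt^nMt^{-n}$, which is abelian. Hence $\Lt$ is amenable, and it has no rational cross-section by Proposition \ref{prop:ext}.
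\end{proof}

\section{Direct products with free groups}\label{sec:prod}

Two free groups can verify a computation by cancellation. This idea goes back to Post's correspondence problem and to Mihailova \cite{Mih58}; compare also \cite{BB74}. The difficulty for us is that an automaton accepting the correct computations also accepts faulty ones, and these evaluate to group elements too. We arrange that distinct faulty computations have distinct values. The correct ones are then programmed to supply exactly the missing elements.

\subsection{Histories}

Let $G$ have solvable word problem, and let $S$ be a finite monoid generating set. Regard the elements of $S$ as formal letters. Let $F$ be the free group with basis $X=S\sqcup\{x,\mathtt0,\mathtt1,\#\}$, and let $E=\la S,x\ra\le F$. The set $\Dc$ of reduced words that do not end with a letter of $(S\cup\{x\})^{\pm1}$ is a regular set of representatives for $F/E$.

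Let $T$ be a deterministic one-tape Turing machine with input alphabet $X^{\pm1}$, whose initial state $q_0$ is not halting. We write configurations as words ${\vdash}\,yqz\,{\dashv}$, where $q$ is the state. The successor $c^+$ of a non-halting configuration $c$ is obtained by replacing the three-letter factor $\ell$ centered at the state by a word $\ell^+$ depending only on $\ell$.

We use three kinds of \textbf{rows}, in which the final power of $x$ acts as a clock.
\begin{itemize}[leftmargin=7mm]
\item An \emph{input row} is a word $r=dvx^n$ with $d\in\Dc$, $v\in S^*$ and $n\ge1$. It determines $d$, $v$ and $n$. We put $\Phi(r)={\vdash}\,q_0dv\,{\dashv}\,x^n$.
\item A \emph{live row} is a word $r=cx^j$ with $c$ a non-halting configuration and $j\ge1$. We put $\Phi(r)=c^+x^{j-1}$.
\item A \emph{final row} is a halting configuration, with no $x$ after it.
\end{itemize}

\begin{defi}
A \textbf{history} is a sequence $h=(r_0,\ldots,r_k)$, with $k\ge1$, consisting of an input row, any number of live rows, and a final row. It is \textbf{correct} if $r_i=\Phi(r_{i-1})$ for all $i\ge1$, and \textbf{faulty} otherwise.
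\end{defi}

If $T$ halts on $dv$, exactly one correct history starts with a row $dvx^n$, namely the one in which $n$ is the running time. Otherwise there is none.

Fix an injective code $\kappa$ for the letters of configurations and for $x$, by words of one common length over $\{\mathtt0,\mathtt1\}$. For a history $h$ with $r_0=dvx^n$, define $\gamma(h)=\bar v\in G$, and define elements of $F$ by
\begin{align*}
\alpha(h)&=r_0\cdot\kappa(r_1)\,\#\,\kappa(r_2)\,\#\cdots\kappa(r_k)\,\#,\\
\beta(h)&=\kappa(\Phi r_0)\,\#\,\kappa(\Phi r_1)\,\#\cdots\kappa(\Phi r_{k-1})\,\#,\\
p(h)&=\alpha(h)\beta(h)^{-1}.
\end{align*}

\begin{lemma}\label{lem:regular}
There is a regular language $\Hc$, over an alphabet for $G\times F\times F$, whose words correspond bijectively to the histories. The word of $h$ evaluates to $(\gamma(h),\alpha(h),\beta(h))$.
\end{lemma}

\begin{proof}
Spell out $h$ row by row, with an end marker after each row and a separate copy of the alphabet for each role below. In live rows, treat the factor $\ell$ as a single letter. The result is a regular language, because the definition of a history imposes no relation between different rows. Assign values as follows.
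\begin{itemize}[leftmargin=7mm]
\item In the input row, a letter $s$ of $v$ has value $(\bar s,s,\kappa(s))$, and any other letter $s$ has value $(e,s,\kappa(s))$. Insert a letter of value $(e,e,\kappa({\vdash}q_0))$ before $d$, and one of value $(e,e,\kappa({\dashv}))$ after $v$. The end marker has value $(e,e,\#)$.
\item In a live row, $\ell$ has value $(e,\kappa(\ell),\kappa(\ell^+))$, the last $x$ has value $(e,\kappa(x),e)$, and any other letter $s$ has value $(e,\kappa(s),\kappa(s))$. The end marker has value $(e,\#,\#)$.
\item In the final row, a letter $s$ has value $(e,\kappa(s),e)$. The end marker has value $(e,\#,e)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:decode}
If $h$ is correct, then $p(h)=r_0\in dE$. If $h$ is faulty, then the reduced word for $p(h)$ lies in $\Dc$ and determines $h$. Moreover, given $T$ and a word $d'\in\Dc$, one can decide whether $d'=p(h)$ for some faulty $h$, and find $h$ if so.
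\end{lemma}

\begin{proof}
The first claim is immediate. Let $h$ be faulty, and let $j$ be the last index with $r_j\ne\Phi(r_{j-1})$. The later rows cancel, so
\begin{equation}\label{eq:p}
p(h)=r_0\cdot\kappa(r_1)\#\cdots\#\kappa(r_j)\cdot\big(\kappa(\Phi r_0)\#\cdots\#\kappa(\Phi r_{j-1})\big)^{-1}.
\end{equation}
The words $\kappa(r_j)$ and $\kappa(\Phi r_{j-1})$ are distinct and contain no $\#$. Free reduction therefore removes their longest common suffix and nothing else. As $r_0$ is reduced and ends with $x$, the reduced word for $p(h)$ has the form $r_0W_1W_2^{-1}$. Here $W_1,W_2$ are positive words over $\{\mathtt0,\mathtt1,\#\}$, not both empty. In particular, the reduced word lies in $\Dc$.

We now recover $h$ from it. The row $r_0$ is the prefix ending at the last $x$. The word $W_1$ contains exactly $j-1$ letters $\#$, and the blocks before them give $r_1,\ldots,r_{j-1}$. Equation \eqref{eq:p} then gives $r_j$. The remaining rows are found by iterating $\Phi$ until a final row appears.

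This procedure can be attempted on any word $d'$, rejecting it if some step does not produce a row of the required kind. It terminates, since each application of $\Phi$ to a live row shortens the clock. At the end, one checks whether the result is a faulty history with $p(h)=d'$.
\end{proof}

\subsection{A rational cross-section for $G\times F_2\times F_2$}

\begin{prop}\label{prop:machine}
The machine $T$ can be chosen so that $\Theta(h)=(\gamma(h),p(h)E)$ defines a bijection from the set of histories onto $G\times F/E$.
\end{prop}

\begin{proof}
Given $T$, let $T'$ be a machine that halts exactly on the words $dv$, with $d\in\Dc$ and $v\in S^*$, such that
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $v$ is the shortlex-least word representing $\bar v$ in $G$, and
\item $(\bar v,dE)$ is not of the form $\Theta(h)$ for a faulty history $h$ of $T$.
\end{enumerate}
Both conditions are decidable, uniformly in $T$, by Lemma \ref{lem:decode} and the solution to the word problem in $G$. So $T'$ can be computed from $T$. The input alphabet does not depend on $T$, and Kleene's recursion theorem \cite[Chapter 11]{Rog67} gives a machine $T$ that halts on the same inputs as $T'$.

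For this machine, $\Theta$ is injective on faulty histories by Lemma \ref{lem:decode}. The correct histories correspond bijectively to the words $dv$ satisfying (i) and (ii), and such a history is sent to $(\bar v,dE)$. They therefore map bijectively onto the complement of the image of the faulty ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $G$ has solvable word problem, and take $T$ from Proposition \ref{prop:machine}. Reduced words give rational cross-sections $\mathcal E$ for $\{(e,e,y)\mid y\in E\}$ and $\mathcal Z$ for $\{(e,z,z)\mid z\in F\}$. Take the alphabets of $\mathcal E$, $\Hc$ and $\mathcal Z$ disjoint. The words of the regular language $\mathcal E\Hc\mathcal Z$ correspond bijectively to triples $(y,h,z)$, with value
\[ \big(\gamma(h),\ \alpha(h)z,\ y\beta(h)z\big). \]
This value is $(g,f_1,f_2)$ if and only if
\[ \gamma(h)=g,\qquad p(h)y^{-1}=f_1f_2^{-1},\qquad z=\alpha(h)^{-1}f_1. \]
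The first two equations force $\Theta(h)=(g,f_1f_2^{-1}E)$. This has exactly one solution $h$, which in turn determines $y\in E$ and $z$. So $G\times F\times F$ has a rational cross-section. It embeds with finite index in $G\times F_2\times F_2$, which therefore has one too.

The converse is the classical argument. In a recursively presented group with a rational cross-section, one finds the normal form of any word by enumerating the consequences of the relations. It remains to compare it with the normal form of $e$.
\end{proof}

\begin{prop}\label{prop:one}
If $G$ is an infinite torsion group, then $G\times F_2$ has no rational cross-section.
\end{prop}

\begin{proof}
Suppose it has one. The word problem of $F_2$ is context-free, so the normal forms of the elements of $G\times\{e\}$ form an infinite context-free language. By the pumping lemma, this language contains a family of distinct words $u_1y^nu_2z^nu_3$, for $n\ge0$. If $n$ is a positive multiple of the orders of the $G$-coordinates of $\bar y$ and $\bar z$, the words with exponents $0$ and $n$ have the same value. This is a contradiction.
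\end{proof}

\section{Wreath products: Sufficient conditions}\label{sec:pos}

We use the lamplighter picture of $L\wr Q$. An element consists of a finitely supported configuration $Q\to L$ and a position in $Q$. The following proof iterates the construction of \cite[Theorem 4.3]{Bod24}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\{e\}=Q_0\trianglelefteq\cdots\trianglelefteq Q_r=Q$ be the series. We build regular languages $\Sc_i$, over alphabets for $L\wr Q_i$, such that each non-trivial configuration on $Q_i$ is produced by exactly one word of $\Sc_i$, and the trivial one by none. The final position is unconstrained. For $\Sc_0$, take a rational cross-section for $L$ and remove the word for $e$.

Suppose that $\Sc_i$ is built. Reading one of its words from a position $q\in Q_{i+1}$ affects only the lamps on $qQ_i$, and leaves the lamplighter in that coset. Whatever $q$ is, each non-trivial configuration on the coset arises exactly once.

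If $Q_{i+1}/Q_i$ is (R+LO), let $\Qc_+$ be a rational cross-section for its positive cone. Adding the formal inverses of its words and the empty word gives one for the whole factor, say $\Qc$. Use new letters, lift their values to $Q_{i+1}$, and put
\[ \Sc_{i+1}=\Qc\,\Sc_i\,(\Qc_+\Sc_i)^*. \]
Such a word treats cosets in strictly increasing order. Given a non-trivial configuration, the cosets meeting its support determine the factors from $\Qc$ and $\Qc_+$. The factors from $\Sc_i$ are then determined one after another.

If $Q_{i+1}/Q_i$ is finite, fix a listing $c_1,\ldots,c_k$ of each of its non-empty subsets. Take new letters $t_j$ whose values lift $c_{j-1}^{-1}c_j$, where $c_0=e$. Let $\Sc_{i+1}$ be the union of the languages $t_1\Sc_i\cdots t_k\Sc_i$ over all these subsets. The same argument applies.

Finally, $Q$ has a rational cross-section by closure under extensions. Write it in new letters and append it to $\Sc_r\cup\{\varepsilon\}$. This adjusts the position in exactly one way.
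\end{proof}

\begin{cor}\label{cor:conj}
Conjectures A and B of \cite{Bod24} are false. More precisely,
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=8mm]
\item the group $L=\Gk\times F_2$ has no rational cross-section, while $L\times L$ and $L\wr\ZZ$ have one;
\item there is a group $Q$, not virtually torsion-free, such that $C_2\wr Q$ has a rational cross-section.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The claims on $L$ and $L\times L$ follow from Proposition \ref{prop:one} and Theorem \ref{B}. The group $L\wr\ZZ$ contains $(L\times L)\wr\ZZ$ with index $2$, and Theorem \ref{C} applies to the latter.

(b) We use a central extension of the kind introduced by P.~Hall \cite{Hal54}. Give $\big(\bigoplus_\ZZ\ZZ\big)\times\ZZ/2\ZZ$ the product
\[ (u,\lambda)(v,\mu)=\Big(u+v,\ \lambda+\mu+\sum_iu_iv_{i+1}\Big), \]
and let $Q$ be its semidirect product with the shift $\la t\ra$. Let $a_i$ be the elements given by the standard basis, and let $z$ be the central involution $(0,1)$. Then $[a_0,a_1]=z$, and $[a_0,a_j]=e$ for $j\ge2$. In a finite quotient where $t$ has order $n$, we get $z=[a_0,a_1]=[a_0,a_{n+1}]=e$. So every finite-index subgroup contains $z$. On the other hand, $Q/\la z\ra\simeq\ZZ\wr\ZZ$ is (R+LO) by \cite[\S4, Example (d)]{Bod24}, which builds on \cite{ARS22}. Apply Theorem \ref{C}.
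\end{proof}

\section{Wreath products: Necessary conditions}\label{sec:neg}

The proof of Theorem \ref{D} has three stages. A cross-section covers $Q$ by finitely many chains, such a cover yields one order of finite width, and that order yields the series.

\subsection{From chains to finite width}

The first stage is essentially the argument of \cite[Proposition 5.4]{Bod24}.

\begin{lemma}\label{lem:cover}
Suppose that $L\not\ge M_2$ is non-trivial and that $L\wr Q$ has a rational cross-section. Then $Q$ is a finite union of sets, each of which is a chain for some left-invariant order.
\end{lemma}

\begin{proof}
Take an alphabet inside $L\cup Q$, and apply Lemma \ref{lem:loops} to $L\wr Q\to Q$. For each state $v$, the group $I_v=P_v\cap P_v^{-1}$ is finite. The semigroup $P_v\setminus I_v$ is the positive cone of a left-invariant order $\prec_v$.

Let $S\subseteq Q$ be finite, and follow the normal form of an element with support $S$. The lamplighter visits every $s\in S$; record the state at the first visit. Two sites $s,s'$ with the same state $v$ satisfy $s^{-1}s'\in P_v\cup P_v^{-1}$. They are thus $\prec_v$-comparable unless $sI_v=s'I_v$, and the sites with state $v$ split into at most $|I_v|$ chains for $\prec_v$. These bounds do not depend on $S$. By compactness, the same kind of cover exists for all of $Q$.
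\end{proof}

The next statement is an analogue of B.~H.~Neumann's lemma on coverings by cosets \cite{Neu54}. We use a stationary mean, since $Q$ need not be amenable.

\begin{prop}\label{prop:neumann}
Let $Q$ be a finitely generated group covered by $n$ sets, each a chain for some left-invariant order. Then $Q$ has a left-invariant order of width at most $n$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set. The Markov--Kakutani theorem gives a finitely additive probability measure $m$ on all subsets of $Q$ such that
\[ m(Y)=\frac1{|\Sigma|}\sum_{s\in\Sigma}m(Ys)\qquad\text{for all }Y\subseteq Q. \]
One of the chains $C$, with order $\prec$, has $m(C)\ge1/n$. The function $f(g)=m(Cg)$ equals its average over the neighbors $gs$. Let $\lambda=\sup f\ge1/n$, and choose $g_k$ with $f(g_k)\to\lambda$. The averaging identity forces $f(g_ks)\to\lambda$ for each $s\in\Sigma$. By induction on word length, $f(g_kg)\to\lambda$ for every $g\in Q$.

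Define left-invariant orders by $y\prec_ky'\iff yg_k^{-1}\prec y'g_k^{-1}$, so that $Cg_k$ is a $\prec_k$-chain. After passing to a subsequence, they converge pointwise to a left-invariant order $\prec_\infty$. A finite antichain $S$ for $\prec_\infty$ is an antichain for $\prec_k$ when $k$ is large.

For such $k$, the sets $Cg_ks^{-1}$ with $s\in S$ are pairwise disjoint. Indeed, suppose that $ys^{-1}=y's'^{-1}$ with $y,y'\in Cg_k$. Left multiplication by this element sends $(s,s')$ to $(y,y')$, so $s$ and $s'$ are equal or comparable, and hence equal. Therefore $1\ge\sum_{s\in S}f(g_ks^{-1})\to|S|\lambda$, which gives $|S|\le n$.
\end{proof}

\subsection{An equivariant Dilworth theorem}

Fern\'os, Forester and Tao \cite[\S5]{FFT19} proved an equivariant form of Dilworth's theorem for certain actions of $\ZZ$. We need a statement for arbitrary groups.

\begin{defi}
A subgroup $H\le Q$ is \textbf{reachable} if there is a finite series $Q=H_0\trianglerighteq\cdots\trianglerighteq H_r$, with $H_r\le H$, whose factors are finite or left-orderable.
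\end{defi}

Finite-index subgroups are reachable, by passing to the normal core. So are point stabilizers of actions on totally ordered sets, by passing to the kernel. Conjugates and overgroups of reachable subgroups are reachable. If $H$ is reachable in $Q$ and $H'$ is reachable in $H$, then $H'$ is reachable in $Q$: intersect the second series with the last term of the first.

\begin{thm}\label{thm:dilworth}
If $Q$ acts by automorphisms on an ordered set $X$ of finite width, then every point stabilizer is reachable.
\end{thm}

\begin{proof}
We use induction on the width $w$, the case $w=1$ being clear. We may assume that the action is transitive, and then it suffices to treat one point.

Join two points when they are incomparable. A point outside a connected component of this graph is above all of the component or below all of it, so the components are totally ordered. Passing to one component and its stabilizer, we may assume that the graph is connected.

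A \emph{partition} will mean a partition of $X$ into $w$ chains. Fix one, say $C_1,\ldots,C_w$. A \emph{full antichain} is an antichain with $w$ elements. It meets every chain of every partition exactly once. By transitivity, every point lies in a full antichain.

Write $\dn Y$ for the set of points below or equal to some point of $Y$. An \emph{ideal} is a non-empty set $J=\dn J$ in which any two points have an upper bound. A chain $C$ of a partition is \emph{cofinal in $J$} if $J=\dn(C\cap J)$. In that case, every point of $C\setminus J$ is an upper bound for $J$. Since $J$ is directed, it has a point above which it meets only cofinal chains. In particular, some chain is cofinal in $J$.

\textbf{Step 1.} \emph{We are done if some ideal $J\ne X$ has reachable stabilizer.}

Let $Y$ be the set of points outside $J$ that are not upper bounds for $J$. It is non-empty, as the incomparability graph is connected. It misses any chain $C_i$ that is cofinal in $J$, so its width is less than $w$. Apply the induction hypothesis to the action of the stabilizer of $J$ on $Y$.

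\textbf{Step 2.} \emph{We may assume that every point is below some point of $C_i$, and above some point of $C_i$, for each $i$.}

Let $C$ be a chain of any partition, and let $C_i$ be cofinal in the ideal $J=\dn C$. A point $z\in C_i\setminus J$ would be an upper bound for $C$ lying outside $C$. This is impossible, because a full antichain through $z$ meets $C$. So $J=\dn C_i$. There are thus at most $w$ ideals of this kind, and $Q$ permutes them. Their stabilizers have finite index, so by Step 1 we may assume they all equal $X$. The other half follows by reversing the order.

\textbf{Step 3.} \emph{We may assume that no ideal $J\ne X$ has two cofinal chains $C_i$, and likewise for the reversed order.}

Call an ideal \emph{thick} if, above each of its points, it contains two incomparable points. This notion is $Q$-invariant. A thick ideal has at least two cofinal chains $C_i$.

Conversely, suppose that $C_1$ and $C_2$ are cofinal in $J$, and let $z\in J$. Choose $z\preceq z_2\preceq y_1$ with $z_2\in C_2\cap J$ and $y_1\in C_1\cap J$. A full antichain through $y_1$ gives $y_2\in C_2$ incomparable with $y_1$. Then $y_2\succ z_2$. Also $y_2\in J$, since otherwise $y_2$ would bound $J$. So $J$ is thick.

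Two ideals sharing a cofinal chain are nested. The thick ideals, ordered by inclusion, thus have width at most $w/2$. By induction their stabilizers are reachable, and Step 1 applies if one of them differs from $X$.

\textbf{Step 4.} Write $y\equiv z$ if $y$ and $z$ lie in the same chain in every partition. We call the classes \emph{wires}. They are chains, and $Q$ permutes them. \emph{If $y\prec u\prec z$ lie in $C_i$ and $y\equiv z$, then $y\equiv u$.}

Suppose that some partition separates $y$ from $u$, and let $A$ be a full antichain through $u$. Every point outside $A$ is either below a point of $A$ or above one, and not both. We may therefore use the separating partition below $A$ and the fixed partition above $A$, joining the chains at their points in $A$. In the resulting partition, $z$ lies in the chain of $u$ and $y$ does not. This contradicts $y\equiv z$.

\textbf{Step 5.} \emph{Only finitely many wires meet $C_i$ between two given points of $C_i$.}

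Suppose not, say for $i=1$. Reversing the order if necessary, we find pairwise inequivalent points $y_1\prec y_2\prec\cdots$ in $C_1$, all below some point $z$. Choose full antichains $A_n\ni y_n$, and write $A_n[j]$ for the point of $A_n$ in $C_j$. The coordinatewise maximum of two full antichains is again a full antichain. So we may assume that $A_n[j]\preceq A_{n+1}[j]$ for all $n$ and $j$.

A partition separating $y_n$ from $y_{n+1}$ puts $A_n[j]$ in the same chain as $A_{n+1}[\pi_n(j)]$, where $\pi_n$ is a permutation with $\pi_n(1)\ne1$. We have $A_n[j]\preceq A_{n+1}[\pi_n(j)]$, for otherwise $A_{n+1}[\pi_n(j)]\prec A_n[j]\preceq A_{n+1}[j]$.

Some permutation $\pi$ occurs for infinitely many $n$. The ideals $J_j=\dn\{A_n[j]\mid n\ge1\}$ then satisfy $J_j\subseteq J_{\pi(j)}$. Going around the cycle of $1$ gives $J_1=J_{\pi(1)}$. So both $C_1$ and $C_{\pi(1)}$ are cofinal in $J_1$, while $z\notin J_1$. This contradicts Step 3.

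\textbf{Step 6.} \emph{Conclusion.}

Let $W(y)$ be the set of wires meeting $\dn\{y\}$. For any $y,y'$, the set $(\dn\{y'\}\setminus\dn\{y\})\cap C_i$ lies between two points of $C_i$, by Step 2. Hence $W(y')\setminus W(y)$ is finite, by Step 5. The function
\[ \delta(y,y')=|W(y')\setminus W(y)|-|W(y)\setminus W(y')| \]
is $Q$-invariant and satisfies $\delta(y,y'')=\delta(y,y')+\delta(y',y'')$. Fix $x\in X$. Then $g\mapsto\delta(x,gx)$ is a homomorphism $Q\to\ZZ$, and its kernel $H$ is reachable.

Let $y\prec y'$ be points of $Hx\cap C_i$. We have $W(y)\subseteq W(y')$ and $\delta(y,y')=0$, so $W(y)=W(y')$. The wire of $y'$ therefore contains a point below or equal to $y$, and $y\equiv y'$ by Step 4. It follows that $Hx$ meets at most $w$ wires. So a finite-index subgroup of $H$ preserves the wire of $x$. This wire is totally ordered, and hence the stabilizer of $x$ is reachable.
\end{proof}

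\begin{proof}[Proof of Theorem \ref{D}]
The group $Q$ is finitely generated, being a quotient of $L\wr Q$. By Lemma \ref{lem:cover} and Proposition \ref{prop:neumann}, it has a left-invariant order of finite width. Theorem \ref{thm:dilworth}, applied to the action of $Q$ on itself, shows that the trivial subgroup is reachable.
\end{proof}

\textbf{Remark.} Conversely, a series as in Theorem \ref{D} gives a left-invariant order of finite width. Declare $g$ positive if the factor in which it has non-trivial image is left-orderable and that image is positive. The width is at most the product of the orders of the finite factors. So groups with an order of finite width are exactly those with such a series.

\begin{cor}
Let $L\not\ge M_2$ be non-trivial. If $Q$ contains a finite-index subgroup of $\mathrm{SL}_n(\ZZ)$ with $n\ge3$, then $L\wr Q$ has no rational cross-section.
\end{cor}

\begin{proof}
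The conclusion of Theorem \ref{D} passes to subgroups. An infinite group satisfying it has a finite-index subgroup with a non-trivial left-orderable quotient, and a countable left-orderable group acts faithfully on $\mathbb R$ preserving the orientation. By Witte's theorem \cite{Wit94}, every orientation-preserving action on $\mathbb R$ of a finite-index subgroup of $\mathrm{SL}_n(\ZZ)$, $n\ge3$, is trivial.
\end{proof}

\end{document}
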